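# The Exact Backlog of the Multi-Processor Cup Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $p$-processor cup game on $n>p$ cups, the greedy emptier is known to achieve backlog $O(\log n)$, and an adaptive filler can force $\Omega(\log(n-p))$. We determine the value of the game exactly. It is
$$H_p+H_{n-p}-1,$$
where $H_j$ is the $j$-th harmonic number, and greedy attains it. Greedy is also exactly optimal for the total fill of the $j$ fullest cups, for all $j$ at once.

We then consider $T$ steps against an oblivious filler. With $L=\ln(e+T/p)$, the smoothed greedy algorithm achieves backlog $\ln\min\{p,L\}+\ln\min\{n-p,L\}+O(1)$, and this analysis is tight up to an additive $O(\log\log(e+L))$. Every emptier incurs backlog $\ln\min\{n,L\}-O(1)$. This determines the optimal randomized backlog for all $n$, $p$ and $T$, up to a factor of two and an additive constant. No result uses resource augmentation.

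## 1 Introduction

The ***$p$-processor cup game*** is played on $n$ initially empty cups. A step has two moves. First the ***filler*** pours at most $p$ units of water, with at most one unit going to any cup. Then the ***emptier*** selects $p$ cups and takes at most one unit from each. The ***backlog*** is the largest fill after the emptier's move.

The game models $p$ processors serving $n$ tasks that cannot be parallelized, a scheduling problem that goes back to Liu [12]. The ***greedy algorithm*** selects the $p$ fullest cups and removes as much as it may.

Kuszmaul [8] proved that greedy achieves backlog $O(\log n)$ for every $p$, and that no deterministic emptier beats $\Omega(\log(n-p))$. These bounds leave the leading constant open. When $n-p$ is small, they leave the order of growth open as well.

**Randomized emptiers.** Randomization helps against an ***oblivious*** filler, which does not see the emptier's moves. The ***smoothed greedy algorithm*** of Bender, Farach-Colton and Kuszmaul [2] puts a random offset in each cup and then plays greedily. In [8] it is shown to achieve backlog $O(\log p+\log\log n)$ for $2^{\operatorname{polylog} n}$ steps. The right bound for large $p$ is posed there as an open question.

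**Our results: the exact value, and a sharp analysis of smoothed greedy.** Our main theorem says that the optimal backlog against an adaptive filler is exactly $H_p+H_{n-p}-1$, and that greedy attains it. The value is symmetric in $p$ and $n-p$. It is about $\ln n$ for $p=1$ and for $p=n-1$, and about $2\ln n$ for $p=n/2$.

Our second theorem shows that, against an oblivious filler, smoothed greedy obeys the same formula with $p$ and $n-p$ each capped at $L=\ln(e+T/p)$, up to an additive constant. So the backlog is $O(1)$ for $O(p)$ steps, and it is at most $2\ln\ln T+O(1)$ however large $n$ and $p$ are. In particular, the $\log p$ term in [8] is unnecessary.

**Lower bounds against randomized emptiers.** Every emptier incurs backlog $\ln\min\{n,L\}-O(1)$ with probability at least $1/2$. Hence the best backlog that can be guaranteed for $T$ steps with probability $2/3$ is
$$\Theta\big(1+\log\min\{n,\ \ln(e+T/p)\}\big)$$
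over the whole range of parameters. When $p$ or $n-p$ is bounded, our upper and lower bounds differ by an additive constant.

When both are large, we show that the leading constant $2$ is correct for smoothed greedy. We do not determine whether another randomized emptier can bring it down to $1$.

**Related work and problem history.** For $p=1$ the exact value follows from the work of Dietz and Sleator [6] and Adler et al. [1]; see the account in [7]. It is $H_{n-1}+1$ if fills are measured before the emptier moves, and $H_{n-1}$ in our convention. Doubly logarithmic randomized bounds begin with Dietz and Raman [5]. Later work treats partly adaptive fillers [3], the number of overfull cups [9], and imperfect information [7]. If $p$ may change from step to step, the optimal backlog is linear in $n$ [11], and greedy is optimal there too [10]. A related apportionment game is studied in [4].

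We use several ideas from this literature:

- Invariants on the fullest cups come from [6, 1], and their use with $p$ processors from [8].
- The harmonic filling strategy and its guessing version appear in [5, 2]. Anchor cups come from [8].
- Counting threshold crossings comes from [2, 8].
- Playing a square-root fluctuation against a linear gain is the idea behind the "influence" of an interval in [9].

**Paper outline.** Section 2 fixes notation. Section 3 states the theorems and describes their proofs. Section 4 solves the game against an adaptive filler, and Section 5 treats oblivious fillers.

## 2 Preliminaries

Throughout, $1\le p<n$ and $q=n-p$. We write $H_j=1+\frac12+\dots+\frac1j$, with $H_0=0$, and $x^+=\max(x,0)$. Hidden constants are absolute, and ties may be broken arbitrarily.

The vector of fills after step $t$ is $x(t)$. The filler's move is $a(t)$, and $y(t)=x(t-1)+a(t)$ is the vector of ***intermediate fills***. The sum of the $j$ largest entries of $x$ is $\operatorname{tot}_j(x)$.

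Smoothed greedy starts from independent uniform offsets $x_i(0)\in[0,1)$. In each step it selects the $p$ fullest cups. It removes one unit from each selected cup that holds at least one unit, and nothing from the others. We count the offsets as water, which can only overstate the backlog.

## 3 Technical Overview

### 3.1 Analyzing Greedy

Define $z_1\ge\dots\ge z_n=0$ by
$$z_{p+1-i}=H_q+H_i-1\quad(1\le i\le p),\qquad z_{p+i}=H_q-H_i\quad(1\le i\le q).\tag{1}$$

**Theorem 3.1.** *Greedy maintains $\operatorname{tot}_j(x(t))\le z_1+\dots+z_j$ for all $j$ and $t$. For every emptier, every $j$ and every $\epsilon>0$, an adaptive filler can make $\operatorname{tot}_j$ exceed $z_1+\dots+z_j-\epsilon$. In particular, the optimal backlog is $z_1=H_p+H_{n-p}-1$.*

The upper bound is a single induction. We bound the new total of any set of cups by an average of two old totals, one of rank below $p$ and one of rank above $p$. The partial sums of (1) are preserved by this rule.

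### 3.2 Analyzing Smoothed Greedy

**Theorem 3.2.** *Let $T\ge1$, $0<\delta\le1$ and $L=\ln(e+T/(p\delta))$. Against any oblivious filler, with probability at least $1-\delta$, smoothed greedy has backlog at most*
$$\ln\min\{p,L\}+\ln\min\{n-p,L\}+O(1)$$
*throughout the first $T$ steps.*

We cut the profile (1) off at distance $O(L)$ from rank $p$. The deterministic induction still handles the ranks inside the cutoff. A violation outside the cutoff requires the offsets to be unusually favorable to the filler during some interval. We do not try to exclude such intervals. Instead we show that their total effect is $O(p)$ units of water, which raises the backlog by only $O(1)$.

### 3.3 Lower Bound Constructions

The adaptive filler alternates between two games. With $p-1$ cups held full, it plays a single-processor game on the others, which accounts for the term $H_q$. It then pours into only $p+1$ cups. There the emptier's only choice is which cup to skip, so this is a single-processor game turned upside down, and it accounts for $H_p$.

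Guessing versions of these strategies give the following.

**Theorem 3.3.** *Let $L=\ln(e+T/p)$. With probability at least $1/2$, an oblivious filler can reach within $T$ steps*

*(a) backlog $\ln\min\{n,L\}-O(1)$ against any emptier;*

*(b) backlog $\ln\min\{p,L\}+\ln\min\{n-p,L\}-2\ln\ln(e+L)-O(1)$ against smoothed greedy.*

## 4 Analyzing Greedy

The upper bound in Theorem 3.1 rests on two lemmas. We state them in a form that also serves Section 5.

**Lemma 4.1.** *Suppose that $\operatorname{tot}_j\le m_j$ for $0\le j\le n$ before a step in which the emptier selects the $p$ fullest cups. Let $J$ be a set of cups in which every selected cup loses a full unit. Let $u$ count the selected cups outside $J$ and $v$ the unselected cups in $J$, so that $|J|=p-u+v$. After the step, $J$ holds at most $m_{|J|}$ if $uv=0$, and otherwise at most*
$$\frac{u\,m_{p-u}+v\,m_{p+v}+uv}{u+v}.\tag{2}$$

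Given $k\in[p]$, $\ell\in[q]$ and a real $c$, a ***barrier*** is a sequence $m_0,\dots,m_n$ whose increments $z_j=m_j-m_{j-1}$ are
$$z_{p+1-i}=c+H_{\min(i,k)}-\tfrac12,\qquad z_{p+i}=c-H_{\min(i,\ell)}+\tfrac12 .$$
Adding a constant to a barrier gives another barrier.

**Lemma 4.2.** *For a barrier, if $u\in[p]$, $v\in[q]$ and $-k<v-u<\ell$, then (2) is at most $m_{p-u+v}$.*

**Proof of the upper bound in Theorem 3.1.** Take $k=p$, $\ell=q$, $c=H_q-\frac12$ and $m_0=0$. The increments are then (1), and the condition on $v-u$ always holds.

The invariant $\operatorname{tot}_j\le m_j$ holds initially. Suppose it holds before a step, and consider any $j$ cups. Let $J$ consist of those that are nonempty after the step. Each selected cup in $J$ lost a full unit, so the two lemmas bound the total of $J$ by $m_{|J|}\le m_j$. ∎

### 4.1 Proof of Lemma 4.1

If $v=0$, no cup of $J$ gains water over the step. If $u=0$, then $J$ loses $p$ units and gains at most $p$.

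Now suppose $u,v\ge1$. Let $X$ be the final total of the $p-u$ selected cups in $J$. None of them gains water over the step, so $X\le m_{p-u}$. Their intermediate total is $X+p-u$.

The $p+v$ cups that are selected or lie in $J$ have intermediate total at most $m_{p+v}+p$. So the remaining $u+v$ of them have intermediate total at most $m_{p+v}+u-X$. The $v$ unselected cups are the emptiest of these. Hence $J$ ends with at most
$$X+\frac{v}{u+v}(m_{p+v}+u-X)=\frac{uX+v\,m_{p+v}+uv}{u+v},$$
which is at most (2). ∎

### 4.2 Proof of Lemma 4.2

Put $\varphi_k(u)=\sum_{i=1}^u(H_{\min(i,k)}-\frac12)$. Then
$$m_{p-u}=m_p-cu-\varphi_k(u),\qquad m_{p+v}=m_p+cv-\varphi_\ell(v).$$
The terms involving $m_p$ and $c$ cancel from the desired inequality. What remains is symmetric under exchanging $(u,k)$ with $(v,\ell)$. So we may assume $d=v-u\ge0$, and we must show
$$u\varphi_k(u)+v\varphi_\ell(v)-(u+v)\varphi_\ell(d)\ge uv.\tag{3}$$

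Let $\sigma=H_{d+1}-\frac12\ge\frac12$. Since $d+1\le\ell$,
$$\varphi_\ell(v)\ge\varphi_\ell(d)+u\sigma,\qquad \varphi_\ell(d)=(d+1)\sigma-d-\tfrac12 .$$
The second identity uses $\sum_{i\le d}H_i=(d+1)(H_{d+1}-1)$. Also $\varphi_k(u)\ge u/2$. The left side of (3) is therefore at least
$$u\Big(\frac u2+v\sigma-\varphi_\ell(d)\Big)=u\Big(\frac u2+(u-1)\sigma+d+\frac12\Big)\ge u(u+d)=uv.\qquad∎$$

### 4.3 A matching lower bound

Let $\eta$ be the reciprocal of a positive integer. The filler will pour only multiples of $\eta$, a restriction we use again in Section 5.4. We begin with a single-processor lemma in which fills may be negative.

**Lemma 4.3.** *Suppose $v+1\ge2$ cups have fills in $\eta\mathbb Z$ with average $\mu$. In each step the filler distributes one unit among them, and the emptier subtracts exactly one unit from at most one of them. In finitely many steps, the filler can make some $v$ of the cups have average at least $\mu+\frac1{v+1}-\eta$.*

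**Proof.** Round $\mu+\frac1{v+1}$ up to a multiple $\lambda$ of $\eta$. While the average is $\mu$, we have $\sum_i(\lambda-x_i)^+\ge1$. So the filler can pour its unit in such a way that every cup receiving water ends at height at most $\lambda$.

If the emptier picks a cup of height at most $\lambda$, discard that cup. If it picks none, discard the emptiest cup. In both cases the other cups hold at least $(v+1)\mu+1-\lambda$, which suffices.

Otherwise the average returns to $\mu$, and the nonnegative integer $\sum_i\lceil(x_i-\lambda)^+\rceil$ drops by one. This can happen only finitely often. ∎

**Proposition 4.4.** *Fix a deterministic emptier and any starting state. Let $M_j$ be the supremum of $\operatorname{tot}_j$ over the states reachable by pouring multiples of $\eta$. Then $M_j\ge z_1+\dots+z_j-O(n^3\eta)$, with $z$ as in (1).*

**Proof.** We may assume that $M_1$ is finite. Put $\Delta_j=M_j-(z_1+\dots+z_j)$. The filler will track *virtual fills*, in which every selected cup loses exactly one unit. Virtual fills that start below the true fills stay below them.

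*The lower game.* Reach a state in which some $p-1$ cups, the *anchors*, hold more than $M_{p-1}-\eta$. From now on, pour one unit into each anchor in every step. Anchors never lose water over a step, and an unselected anchor gains a unit. By the definition of $M_{p-1}$, the emptier must therefore always select all the anchors. It selects at most one of the other $q+1$ cups.

Give those cups virtual fill $0$. Repeatedly apply Lemma 4.3 to them, each time resetting the virtual fill of the discarded cup to $0$. An application takes the average from $\mu$ to at least $\frac q{q+1}(\mu+\frac1{q+1}-\eta)$. After finitely many applications, the average is at least $\frac q{q+1}-(q+1)\eta$.

Now discard cups one at a time using Lemma 4.3. For any $v\in[q]$, this yields $v+1$ cups with average at least
$$\tfrac q{q+1}+H_{q+1}-H_{v+1}-O(n\eta)=H_q+1-H_{v+1}-O(n\eta).$$
The numbers $z_p,\dots,z_{p+v}$ have average $H_q+1-H_{v+1}$. Adding the anchors gives
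$$\Delta_{p+v}\ge\Delta_{p-1}-O(n^2\eta)\qquad(1\le v\le q).\tag{4}$$

*The upper game.* Reach a state in which some $p+1$ cups hold more than $M_{p+1}-\eta$. From now on, pour all $p$ units into them. By the definition of $M_{p+1}$, the emptier must always select $p$ of them.

Round their fills down to multiples of $\eta$ to obtain virtual fills. The virtual total stays constant, and it lies between $M_{p+1}-(p+2)\eta$ and $M_{p+1}$.

Suppose the filler pours $1-b_i$ into cup $i$, where $b_i\ge0$ and $\sum_i b_i=1$. Then the *negated* virtual fill of cup $i$ rises by $b_i$, and that of the one unselected cup also drops by $1$. So Lemma 4.3 applies to the negated fills, with $b_i=0$ on discarded cups. For any $u\in[p+1]$, it yields $u$ cups whose average virtual fill is at most
$$\frac{M_{p+1}}{p+1}-H_{p+1}+H_u+p\eta .$$
The other $p+1-u$ cups hold the rest of the virtual total. The numbers $z_{p+2-u},\dots,z_{p+1}$ have average $H_q+H_u-2$. Using this for $u$ and for $p+1$, we obtain
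$$\Delta_{p+1-u}\ge\Big(1-\frac u{p+1}\Big)\Delta_{p+1}-O(n^2\eta)\qquad(1\le u\le p+1).\tag{5}$$

Combining (4) for $v=1$ with (5) for $u=2$ gives $\Delta_{p+1}\ge-O(n^3\eta)$. Then (5) gives the same bound for all $j\le p$, and (4) gives it for all $j>p$. ∎

Letting $\eta\to0$ completes the proof of Theorem 3.1 for deterministic emptiers. The filler's goal is met in finite time, so by the determinacy of open games a single adaptive strategy meets it against all emptiers, including randomized ones.

## 5 Analyzing Smoothed Greedy

Fix the filler's moves. We first arrange that exactly $p$ units are poured in each step. Add $p$ dummy cups, whose initial fills are independent uniform offsets minus $T+1$, and divide any unused water equally among them. They stay negative and are never selected. Let $N=n+p$. The notation $\operatorname{tot}_j$ continues to refer to the real cups.

A cup is ***served*** in a step if it loses a unit. A step is ***full*** if $p$ cups are served. Let $\alpha(\tau)$ be the largest intermediate fill of an unserved cup in step $\tau$.

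A ***run*** is a sequence of consecutive steps in which the fills are real numbers, exactly $p$ units are poured per step (at most one per cup), and at most $p$ cups are served per step, each with intermediate fill at least $\alpha(\tau)$. Our game is a run, and every step with $\alpha\ge1$ is full.

For real $h$, define
$$G_h(t)=ph+\sum_i(x_i(t)-h)^+=\max_J\Big(\sum_{i\in J}x_i(t)-(|J|-p)h\Big).$$
This is convex in $h$, with right derivative $p-\#\{i:x_i(t)>h\}$. For $h\ge0$ the dummy cups do not affect it.

**The mirror game.** Put $x'=-x$, $a'=1-a$ and $p'=N-p$, and serve exactly the cups that were unserved. The intermediate fills become $y'=1-y$. A sequence of consecutive full steps thus turns into a run of full steps with $p'$ processors. On this run,
$$G'_{-h}(\tau)=G_h(\tau)-\sum_i x_i(\tau),\tag{6}$$
and the last sum is constant.

**Rounding errors.** Fix an integer $d\ge0$ and steps $s<t$. Put $\varepsilon=2^{-d-1}$. Let $f_i(\tau)$ be the fractional part of $x_i(\tau)+2^{-d}$, and let $e_i=\sum_{\tau=s+1}^t(1-a_i(\tau))$. Define
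$$Z_d(s,t)=\sum_i\big(a_i(t)f_i(t)-a_i(s)f_i(s)\big),$$
$$Y_d(s,t)=\sum_{i:\,f_i(t)<\varepsilon}a_i(t)\Big((1-a_i(s))f_i(s)+a_i(s)\,\mathbf 1[f_i(t)+e_i\ge\varepsilon]\Big),$$
$$R_d(s,t)=Z_d(s,t)-\tfrac1{10}Y_d(s,t).$$
Define $R_d'(s,t)$ in the same way from $x'$ and $a'$. The emptier removes only whole units, so all these quantities depend on the offsets and the filler's moves alone.

Informally, $Z_d$ is what the filler gains from rounding. The term $Y_d$ is a loss that it suffers whenever $Z_d$ has large variance. The first of our two lemmas is deterministic.

**Lemma 5.1.** *Consider a run ending at step $t$ and an integer $g$. Suppose that*

1. *$G_g(t)\ge G_g(t-1)$;*
2. *fewer than $p$ cups have $x_i(t)\ge g$;*
3. *some step of the run has $\alpha\ge g+6$;*
4. *every step of the run with $\alpha\ge g+1$ is full.*

*Then for all real $c\le g$ and $\kappa$, there are $d\ge0$ and a step $s<t$ of the run such that*
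$$G_g(t)\le G_c(s-1)+8\kappa+\big(R_d(s,t)-8^d\kappa\big).$$

Set $\kappa=600L$. The ***cost*** of an interval $[s,t]$ with $s<t$ is the supremum of $(R_d(s,t)-8^d\kappa)^+$ and $(R'_d(s,t)-8^d\kappa)^+$ over all $d$. Let $\Xi$ be the largest total cost of a family of pairwise disjoint intervals in $[1,T]$.

**Lemma 5.2.** *$\mathbb E[\Xi]\le10^4\,Te^{-L}$.*

### 5.1 Proof of Lemma 5.1

**The last step.** Conditions 2 and 4 give $\alpha(t)<g+1$. So every cup of $S=\{i:x_i(t)\ge g+1\}$ is served at step $t$. Let $\rho=p-|S|>0$.

Consider the terms of $G_g$ during step $t$. The term of a cup in $S$ drops by $1-a_i(t)$. The terms of other served cups do not rise. The term of an unserved cup rises by at most $1$, and only if $x_i(t)>g$. There are fewer than $\rho$ such cups. Condition 1 and $\sum_i a_i(t)=p$ therefore give
$$\sum_{i\in S}(1-a_i(t))\le\rho,\qquad\sum_{i\notin S}a_i(t)\le2\rho.\tag{7}$$

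**One threshold.** Let $\theta_d=g+6-2^{-d}$, and let $s_d$ be the last step with $\alpha\ge\theta_d$. Then $s_{d+1}\le s_d<t$. Fix $d$, abbreviate $\theta=\theta_d$ and $s=s_d$, and write
$$x_i(\tau)=\theta-1+w_i(\tau)+f_i(\tau),\qquad w_i(\tau)\in\mathbb Z.$$
After step $s$, every cup with intermediate fill at least $\theta$ is served. So each $w_i(\tau)^+$ is nonincreasing for $s\le\tau\le t$. Define the nonnegative quantities
$$D_d=\sum_i\big(w_i(s)^+-w_i(t)^+\big),\quad E_d=\sum_{w_i(t)<0}a_i(t),\quad F_d=\sum_{w_i(s)\ge0}(1-a_i(s))f_i(s).$$

We first bound $G_g(t)$ from above. By condition 2,
$$G_g(t)\le G_{g+1}(t)=p(\theta-1)-\rho(\theta-g-2)+\sum_{i\in S}\big(w_i(t)+f_i(t)\big).$$
By (7), $\sum_{i\in S}f_i(t)\le\sum_i a_i(t)f_i(t)+\rho$. Also by (7),
$$\sum_{i\in S}w_i(t)\le\sum_iw_i(t)^+-\#\{i\in S:w_i(t)<0\}\le\sum_iw_i(t)^+-E_d+2\rho .$$
Since $\theta-g-2\ge3$, we conclude that
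$$G_g(t)\le p(\theta-1)+\sum_iw_i(t)^++\sum_ia_i(t)f_i(t)-E_d.\tag{8}$$

Next we bound $G_c(s-1)$ from below. Step $s$ is full, and at least $p+1$ cups have intermediate fill at least $\theta$ in it. These cups have fill at least $\theta-1$ at time $s-1$, so $G_c(s-1)\ge G_{\theta-1}(s-1)$.

The set $P=\{i:w_i(s)\ge0\}$ contains all $p$ cups served at step $s$. Its total therefore drops by $\sum_{i\notin P}a_i(s)$ in that step. Hence
$$\begin{aligned}G_c(s-1)&\ge p(\theta-1)+\sum_{i\in P}\big(w_i(s)+f_i(s)\big)+\sum_{i\notin P}a_i(s)\\&\ge p(\theta-1)+\sum_iw_i(s)^++\sum_ia_i(s)f_i(s)+F_d.\end{aligned}\tag{9}$$
Put $\sigma_d=D_d+E_d+F_d$. Subtracting (9) from (8) gives
$$G_g(t)-G_c(s_d-1)+\sigma_d\le Z_d(s_d,t).\tag{10}$$

**Two neighboring thresholds.** We claim that
$$Y_d(s_d,t)\le F_d+D_{d+1}+E_{d+1}\le\sigma_d+\sigma_{d+1}.\tag{11}$$
Since $\theta_{d+1}=\theta_d+\varepsilon$, a cup that contributes to $Y_d$ has $x_i(t)\in[\theta_d+r,\theta_{d+1}+r)$ for some integer $r$.

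If $r<0$, then $x_i(t)<\theta_{d+1}-1$. The cup's contribution is at most $a_i(t)$, which is counted in $E_{d+1}$.

If $r\ge0$, then backward induction shows that the cup was served in every step after $s_d$. Thus $x_i(s_d)=x_i(t)+e_i\ge\theta_d$, and the first part of its contribution is counted in $F_d$. The second part is nonzero only if $x_i(s_d)\ge\theta_{d+1}+r>x_i(t)$. In that case the cup contributes at least $1$ to $D_{d+1}$, because $s_{d+1}\le s_d$. This proves (11).

**Summing over thresholds.** By (10) and (11),
$$G_g(t)-G_c(s_d-1)-R_d(s_d,t)\le\tfrac1{10}\sigma_{d+1}-\tfrac9{10}\sigma_d .$$
All terms are bounded uniformly in $d$. Multiply by $9^{-d}$ and sum over $d\ge0$. The right side telescopes to $-\frac9{10}\sigma_0\le0$. Since $\sum_d9^{-d}(8-8^d)=0$, some $d$ must satisfy
$$G_g(t)-G_c(s_d-1)-R_d(s_d,t)\le(8-8^d)\kappa.\qquad∎$$

### 5.2 Proof of Lemma 5.2

Fix $d$, $s$ and $t$. We first show that
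$$X=\frac{R_d(s,t)}{200\cdot4^d}\quad\text{satisfies}\quad\mathbb E[e^X]\le1.\tag{12}$$

Let $Z^i$ and $Y^i$ be the contributions of cup $i$ to $Z_d$ and $Y_d$. They depend only on that cup's offset, so different cups are independent. The variable $f_i(t)$ is uniform on $[0,1)$, and $f_i(s)\equiv f_i(t)+e_i\pmod 1$. Put
$$V=\sum_i a_i(t)\big(1-a_i(s)+a_i(s)\min(e_i,1)\big).$$

The fractional part has integral at least $\varepsilon^2/2$ over any interval of length $\varepsilon$. The event $\varepsilon-e_i\le f_i(t)<\varepsilon$ has probability $\min(e_i,\varepsilon)$. Hence
$$\tfrac12\varepsilon^2V\le\mathbb E[Y_d]\le V.$$

Both $a(s)$ and $a(t)$ sum to $p$. So $\mathbb E[Z_d]=0$, and $\sum_ia_i(s)(1-a_i(t))=\sum_ia_i(t)(1-a_i(s))$. We have
$$Z^i=a_i(t)(1-a_i(s))f_i(t)-a_i(s)(1-a_i(t))f_i(s)+a_i(s)a_i(t)\big(f_i(t)-f_i(s)\big)$$
and $\mathbb E|f_i(t)-f_i(s)|\le2\min(e_i,1)$. It follows that $\sum_i\mathbb E|Z^i|\le2V$.

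The variables $Z^i-Y^i/10$ are at most $1.1$ in absolute value. Their second moments therefore sum to at most $1.1\cdot2.1\,V\le\frac52V$. Use $e^w\le1+w+w^2$ for $|w|\le1$. With $\lambda=\varepsilon^2/50=1/(200\cdot4^d)$, we get
$$\mathbb E[e^{\lambda R_d}]\le\exp\big(-\lambda\varepsilon^2V/20+\tfrac52\lambda^2V\big)=1.$$
This proves (12). The same proof applies to $R'_d$.

Now use the inequalities $w^+\le2e^{w/3}$ and $e^{X/3}\le(t-s)+e^X/(t-s)^2$. They give
$$(R_d-8^d\kappa)^+=200\cdot4^d\,(X-3\cdot2^dL)^+\le400\cdot4^de^{-2^dL}\Big(t-s+\frac{e^X}{(t-s)^2}\Big).$$
Over a family of disjoint intervals, the terms $t-s$ sum to at most $T$. We bound the terms $e^X/(t-s)^2$ by their sum over *all* pairs $s<t$, which has expectation at most $2T$ by (12). Summing over $d$ and over both $R$ and $R'$, and using $L\ge1$, we obtain
$$\mathbb E[\Xi]\le2400\,T\sum_{d\ge0}4^de^{-2^dL}\le10^4\,Te^{-L}.\qquad∎$$

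### 5.3 Proof of Theorem 3.2

Let $K=\lceil8\kappa\rceil$, $k=\min(p,K)$, $\ell=\min(q,K)$ and $c=H_\ell+\frac{15}2$. A barrier with these parameters has $z_n=8$ and $z_1=H_k+H_\ell+7$. Put $g^*=\lceil z_1\rceil+1$, and normalize the barrier by $m_p=p(g^*+6)$. Then $m_j\ge j$ for all $j$.

Let $\Gamma(t)$ be the least $\gamma\ge0$ such that $\operatorname{tot}_j(x(\tau))\le m_j+\gamma$ for all $j$ and all $\tau\le t$. Then $\Gamma(0)=0$. Since $z_p\ge c\ge z_{p+1}$,
$$G_c(\tau)\le m_p+\Gamma(\tau).\tag{13}$$

**Claim.** *If $\Gamma(t)>\Gamma(t-1)$, then there are steps $s<t'\le t$ with $\Gamma(t)\le\Gamma(s-1)+\operatorname{cost}[s,t']$.*

**Proof.** Choose a set $J$ of real cups holding $m_{|J|}+\Gamma(t)$ at time $t$. Deleting a cup from $J$ leaves at most $m_{|J|-1}+\Gamma(t)$. So each cup of $J$ holds at least $z_{|J|}\ge8$, and each selected cup of $J$ lost a full unit.

Apply Lemmas 4.1 and 4.2 to the barrier $m+\Gamma(t-1)$. They show that $u,v\ge1$, and that either $u-v\ge k$ or $v-u\ge\ell$. In the first case $k<p$, so $k=K$, and we put $g=g^*$. In the second case $\ell<q$, so $\ell=K$, and we put $g=7$. Every $z_j$ lies in $[8,g^*-1]$. In both cases, the set $J$ therefore shows that $G_g(t)\ge m_p+\Gamma(t)+K$.

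Let $t'$ maximize $G_g$ over the times $0,\dots,t$. Then
$$G_g(t')\ge m_p+\Gamma(t)+K>G_c(t').\tag{14}$$
Since $G_g(0)=pg\le m_p$, we have $t'\ge1$ and $G_g(t')\ge G_g(t'-1)$. This is condition 1 of Lemma 5.1. We now check the other conditions.

*Case $g=g^*$.* Here $c<g$, so (14) and convexity give condition 2. Condition 4 holds throughout the game. Suppose condition 3 fails. A cup gains water only when it is unserved, so all fills at time $t'$ are below $g+6$. Then $G_{g+6}(t')=m_p$. By convexity, $G_g(t')\le\max\{G_c(t'),m_p\}$, contradicting (14).

*Case $g=7$.* Here $g<c$, so (14) and convexity show that more than $p$ cups have fill above $7$ at time $t'$. This is condition 2 for the mirror game at level $-7$.

Let $\beta(\tau)$ be the $p$-th largest intermediate fill in step $\tau$. It changes by at most $1$ per step, and $\beta(1)<2<\beta(t')$. Let $s_0$ be the last step before $t'$ with $\beta<2$. Then $\beta\ge1$ on $[s_0,t']$, so these steps are full and their mirror is a run satisfying condition 4. It also satisfies condition 3, since $\alpha'(s_0)=1-\beta(s_0)>-7+6$. By (6), we may apply Lemma 5.1 to this run with levels $-7$ and $-c$ and translate the conclusion back.

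In both cases we obtain a step $s<t'$ with
$$G_g(t')\le G_c(s-1)+K+\operatorname{cost}[s,t'].$$
Together with (13) and (14), this proves the claim. ∎

Apply the claim at the first time that $\Gamma$ equals $\Gamma(T)$, and repeat from time $s-1$ until $\Gamma$ is zero. The intervals obtained are disjoint, so $\Gamma(T)\le\Xi$.

Let $B$ be the largest backlog in the first $T$ steps, and assume $B\ge1$. When $B$ is first reached, it is reached by an unserved cup. That step is full, and its $p$ served cups each retain at least $B-1$. Thus $p(B-1)\le m_p+\Xi$, which gives
$$B\le H_k+H_\ell+16+\Xi/p .$$
By Lemma 5.2 and Markov's inequality, $\Pr[\Xi>10^4p]\le Te^{-L}/p\le\delta$. Since $K=O(L)$, the theorem follows. ∎

### 5.4 Lower bounds against randomized emptiers

We now prove Theorem 3.3, so $L=\ln(e+T/p)$. We may assume that the claimed bounds exceed a large constant. In particular, $T\ge pe^L/2$.

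Both constructions repeat a trial many times, and both use the following fact. Suppose each of $r$ trials is *lucky* with probability at least $\pi$, conditioned on the past, and that $r\pi\ge4A\ge4$. Then more than $A$ trials are lucky with probability at least $1/2$. This follows from comparison with a binomial variable and Chebyshev's inequality.

**Proof of Theorem 3.3(a).** Let $m=\min\{\max(p,q)+1,\lfloor L/5\rfloor\}$. It suffices to reach backlog $H_m-3$.

A trial uses $m$ fixed *trial cups*, all initially active. Put $v_j=\lfloor m/j\rfloor$. Stage $j$, for $1\le j<m$, has $v_j$ active cups and lasts $v_j-v_{j+1}$ steps. In each of these steps, every active cup has *weight* $1/v_j$ and every other cup has weight $0$. At the end of the stage, a uniformly random set of $v_{j+1}$ active cups remains active.

The trial lasts $m-1$ steps and leaves one *survivor*. Exactly $v_j-v_{j+1}$ integers $i\in[m]$ have $\lfloor m/i\rfloor=j$. So the survivor's weights sum to at least
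$$\sum_{i=2}^m\frac{\lfloor m/i\rfloor}m\ge H_m-2 .$$

The filler turns weights into water in one of two ways.

- *If $m\le q+1$,* it pours each trial cup's weight into that cup, and one unit into each of $p-1$ further cups, the anchors. A trial cup is *marked* when it is selected.
- *Otherwise $m\le p+1$.* It fixes $p+1$ cups that include the trial cups, and pours into each of them one unit minus its weight. A trial cup is *marked* when it is not selected.

Call a trial lucky if some step marks two trial cups, or if the survivor is never marked during the trial.

Suppose that a stage begins with all active cups unmarked and that no step marks two cups. Then at least $v_{j+1}$ active cups are unmarked at its end. So a trial is lucky with probability at least $\prod_{j<m}\binom{v_j}{v_{j+1}}^{-1}$. This is the reciprocal of the multinomial coefficient with parts $v_j-v_{j+1}$, for $1\le j\le m$. Since $\sum_j 1/(2j^2)\le1$, the multinomial theorem bounds it from below by
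$$\prod_{j=1}^m(2j^2)^{-(v_j-v_{j+1})}\ge\prod_{i=1}^m\frac{i^2}{2m^2}\ge(2e^2)^{-m}\ge e^{-3m}.$$

In the first construction, the anchors never lose water. A lucky trial either raises the survivor to $H_m-2$ or adds a unit to the anchors.

In the second construction, the total in the $p+1$ cups never decreases, and a step that marks two cups adds a unit to it. An unmarked survivor is selected $m-1$ times but receives at most $m+1-H_m$ units. If it began the trial below $H_m-3$, the emptier must have wasted at least a unit of capacity on it. This also adds a unit to the total.

In either construction, more than $A=(p+1)H_m$ lucky trials force backlog $H_m-3$. There is time for $\lfloor T/m\rfloor$ trials, and $\lfloor T/m\rfloor e^{-3m}\ge pe^{2m}/(4m)\ge4A$. ∎

**Proof of Theorem 3.3(b).** Let $m=\lfloor c_0L/\ln L\rfloor$ for a small constant $c_0>0$. Put $k=\min(p,m)$, $\ell=\min(q,m)$, $\nu=k+\ell$ and $\eta=\nu^{-3}$.

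In every step, the filler pours one unit into each of $p-k$ anchors. It pours at most $k$ units, in multiples of $\eta$, into $\nu$ further cups, which we call *active*. The remaining cups get nothing and stay below $1$.

Consider smoothed greedy with $k$ processors on the active cups alone. By Proposition 4.4, there is an integer $b=H_k+H_\ell-O(1)$ such that, from every state, some finite sequence of pours reaches backlog at least $b$. We show that the oblivious filler reaches backlog $b$ in the real game.

The *type* of a state of the active cups consists of their fills rounded down to multiples of $\eta$, together with the order of the remainders. The remainders never change and are almost surely distinct. So the type and the next pour determine the next type in the $k$-processor game. The number of types with all fills below $b$ is at most
$$Q=(b/\eta)^\nu\,\nu!\le e^{L/3},$$
if $c_0$ is small enough. A shortest winning sequence repeats no type, so it has at most $Q$ steps.

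In each trial, the filler guesses one of these types uniformly at random and plays a shortest winning sequence for it. Call the trial lucky if the guess is correct, or if backlog $b$ has already been reached. This has conditional probability at least $1/Q$.

The real emptier serves every active cup that the $k$-processor emptier would serve, because at most $k-1$ active cups and $p-k$ anchors are fuller than that cup. If it serves an additional active cup, then some anchor is unserved and gains a unit. So a correct guess either produces backlog $b$ or adds a unit to the anchors.

Thus more than $pb$ lucky trials force backlog $b$. There is time for $\lfloor T/Q\rfloor$ trials, and $\lfloor T/Q\rfloor/Q\ge pe^{L/3}/4\ge4pb$. Finally,
$$b\ge\ln\min\{p,L\}+\ln\min\{q,L\}-2\ln\ln L-O(1).\qquad∎$$
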